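# Entanglement growth follows particle transport in two-dimensional disordered fermionic systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the entanglement entropy $S_{\rm ent}(t)$ of disordered free fermions after a quench from a product state. We prove that the entropy per boundary area is bounded above and below by the mean displacement of a single particle, up to powers of the logarithm of the system size. For the charge density wave state this holds at all times, in every dimension and at every strength $\lambda$ of the random potential. In two dimensions we obtain a version that remains effective as $\lambda\to0$. Together with a known single-particle estimate, it shows that for Gaussian disorder the time-averaged entropy per length is at least $\lambda^{-1}\sqrt t$, up to logarithms, for $t=\lambda^{-2-\kappa}$ and $0<\kappa<1/10$. The growth in the weak localization regime is therefore not logarithmic. For bond disorder the lower bound holds with no logarithmic loss.

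## I. Introduction

Logarithmic growth of entanglement after a quench is a standard diagnostic of many-body localization in one dimension [1]. To use it in two dimensions, one must first know what noninteracting fermions do. Zhao and Sirker [2] addressed this question for the Anderson model on the square lattice, starting from a checkerboard charge density wave (CDW). They fitted exact diagonalization data to a diffusive law with a weak localization correction and expanded the fit about its inflection point. They concluded that $S_{\rm ent}$ grows logarithmically between the scattering time $\tau$ and the onset of localization.

Later numerical work covered three dimensions [3] and found power laws close to diffusion in two dimensions at weaker disorder [4]. On the rigorous side, localized chains obey an area law uniformly in time [5], and the entropy is bounded below by particle number fluctuations [6–8]. For a single particle in two dimensions, Black, Drogin and Hernández proved diffusive spreading beyond the time $\tau\sim\lambda^{-2}$ [9,10]. Fu extended this to block potentials [11].

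To our knowledge, none of these results turns the spreading of a particle into a lower bound on $S_{\rm ent}$. The difficulty is that motion alone does not entangle. Number fluctuations arise only when occupied and empty sites mix, and they involve four propagators, whereas a displacement involves two. For the CDW state one must exclude, for example, that long-distance motion preserves the sublattice.

Here we close this gap. Let $R_1$ and $R_2$ be the mean and the root mean square displacement of one particle. For a subsystem of side $\ell=L/2$ in a $d$-dimensional lattice of side $L$ we prove

$$
\frac{c\,R_1(2t)}{(\ln L)^{a}}-b\;\le\;\frac{\overline{S}_{\rm ent}(t)}{\ell^{d-1}}\;\le\;C\min\{R_2(t),\;1+R_1(t)\ln L\}\tag{1}
$$

at all times, where the bar denotes the disorder average. The cases are as follows.

| Disorder | Initial state | $a$ | $b$ | Result |
|---|---|---|---|---|
| any real hopping and potential | random Fock state | 0 | 0 | Theorem 1 |
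| potential, any fixed $\lambda>0$ | CDW | 8 | $C$ | Theorem 2 |
| weak potential, $d=2$, constants independent of $\lambda$ | CDW | 20 | $C\lambda^{-2}$ | Theorem 3 |
| bonds only | CDW | 0 | 0 | Theorem 6 |

The lower bounds rest on two observations. By time reversal, the antisymmetric part of the evolved subsystem projector measures transport at time $2t$ exactly. Disorder then prevents any antisymmetric matrix from nearly commuting with both the dynamics and the sublattice sign.

## II. Fermions with potential disorder

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $L$ even and large. The single-particle Hamiltonian is

$$
H=H_0+\lambda V,\qquad U_t=e^{-iHt}. \tag{2}
$$

Here $H_0$ has matrix elements $-1$ between nearest neighbors and $V=\operatorname{diag}(v_x)$. The $v_x$ are independent and identically distributed, with mean zero and variance one. They are sub-Gaussian, meaning $\overline{|v_x|^p}\le(C\sqrt p)^p$. This includes Gaussian, binary and box disorder. A box of width $D$ corresponds to $\lambda=D/\sqrt{12}$.

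The subsystem $A$ is a cube of side $\ell=L/2$, with projector $\Pi$. The initial state is a Fock state, and $P$ projects on its occupied sites. For the CDW state $P=(1+\Gamma)/2$, where $\Gamma$ is multiplication by $(-1)^{x_1+\dots+x_d}$.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, $|x|$ for the periodic maximum norm, and $\Lambda=\ln L$. "With high probability" means with probability at least $1-L^{-k}$ for any prescribed $k$. Constants $c,C>0$ may depend on $k$, $d$ and the law of $v_x$, but not on $L$ or $t$.

Let $X_t$ be a random vector with distribution $\overline{|\langle x|U_t|0\rangle|^2}$, and define

$$
R_1(t)=\mathbb E|X_t|,\qquad R_2(t)=(\mathbb E|X_t|^2)^{1/2},\qquad
\mathcal N(t)=\|(1-\Pi)U_t\Pi\|_2^2=\tfrac12\|[U_t,\Pi]\|_2^2. \tag{3}
$$

Thus $\mathcal N$ is the number of particles that would leave $A$ if $A$ alone were filled. The last expression shows that $\sqrt{\mathcal N}$ is even and subadditive in $t$.

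A translation by $x$ moves $\ell^d-\prod_i(\ell-|x_i|)$ sites out of $A$. Hence

$$
\ell^{d-1}R_1(t)\le\overline{\mathcal N}(t)\le d\,\ell^{d-1}R_1(t). \tag{4}
$$

The boundary of $A$ cuts $2d\ell^{d-1}$ bonds, so $[U_t,\Pi]$ has trace norm at most $4d\ell^{d-1}|t|$. Its operator norm is at most one, which gives

$$
\mathcal N(t)\le 2d\,\ell^{d-1}|t|. \tag{5}
$$

### A. Entanglement entropy

**Theorem 1.** *Let $H$ be any random real symmetric matrix on the lattice whose law is translation invariant. For every Fock state and all $t$,*

$$
S_{\rm ent}(t)\le 2d\Lambda\,\mathcal N(t)+1,\qquad \overline S_{\rm ent}(t)\le C\ell^{d-1}R_2(t). \tag{6}
$$

*If each site is initially occupied independently with probability $\nu$, the average over initial states obeys, in every sample,*

$$
\mathbb E_P\,S_{\rm ent}(t)\ge 2\ln2\;\nu(1-\nu)\,\mathcal N(2t). \tag{7}
$$

*Proof.* Put $Q=U_t^\dagger\Pi U_t$ and $f(\zeta)=-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)$. The correlation matrix $\Pi U_tPU_t^\dagger\Pi$ has the same nonzero eigenvalues as $PQP$. The entropy [12] and the variance of the particle number in $A$ are therefore

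$$
S_{\rm ent}=\operatorname{tr}f(PQP),\qquad \Delta N^2=\|PQ(1-P)\|_2^2. \tag{8}
$$

We use the elementary inequalities

$$
4\ln2\;\zeta(1-\zeta)\le f(\zeta)\le\zeta\ln(e/\zeta)\le\beta\zeta+e^{-\beta}\qquad(\beta\ge0). \tag{9}
$$

The first gives Klich's bound $S_{\rm ent}\ge4\ln2\,\Delta N^2$ [6].

For the upper bounds we use concavity, as was done for ground states in Ref. [13]. It gives $S_{\rm ent}\le\sum_zf(Q_{zz})=\sum_zf(q_z)$, where $q_z$ is the probability that a particle starting at $z$ ends on the other side of the cut. Since $\sum_zq_z=2\mathcal N(t)$, the choice $\beta=d\Lambda$ gives the first bound in (6).

At most $C\ell^{d-1}$ sites lie at distance $j$ from the other side, and for these $\overline{q_z}\le\operatorname{Prob}(|X_t|\ge j)$. Choosing $\beta=j/R_2$ gives

$$
\overline S_{\rm ent}\le C\ell^{d-1}\sum_{j\ge1}\Big[\frac{j}{R_2}\operatorname{Prob}(|X_t|\ge j)+e^{-j/R_2}\Big]\le2C\ell^{d-1}R_2 .
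$$

For the lower bound, note that $U_t^T=U_t$, so $Q^T=U_t\Pi U_t^\dagger$. The antisymmetric part of $Q$ thus satisfies

$$
Z=\tfrac12(Q-Q^T),\qquad \|Z\|_2^2=\tfrac14\|[\Pi,U_{2t}]\|_2^2=\tfrac12\mathcal N(2t). \tag{10}
$$

Averaging (8) over $P$ gives $\nu(1-\nu)\sum_{x\ne y}|Q_{xy}|^2$. This sum is at least $\|Z\|_2^2$, because $Z$ is an orthogonal projection of $Q$ and has zero diagonal. ∎

For the CDW state there is no average over $P$, and a further argument is needed. Any symmetric matrix $Y$ satisfies $\|[Y,Z]\|_2\le\|[Y,Q]\|_2$. The matrix (10) therefore obeys

$$
\|[\Gamma,Z]\|_2^2\le8\Delta N^2,\qquad\|[H,Z]\|_2^2\le4d\ell^{d-1},\qquad\|[U_s,Z]\|_2^2\le2\mathcal N(s). \tag{11}
$$

The last two bounds do not grow with $t$. It remains to bound $\|Z\|_2$ by these commutators.

### B. CDW state at arbitrary disorder

**Theorem 2.** *Fix $d\ge1$ and $\lambda>0$, and let $v_x$ have a bounded density. With high probability, simultaneously for all $t$, the CDW state satisfies*

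$$
S_{\rm ent}(t)\ge c\Lambda^{-8}\mathcal N(2t)-C\ell^{d-1}. \tag{12}
$$

*The constants may depend on $\lambda$.*

*Proof.* Let $n=\lceil C\Lambda\rceil$ and $\varepsilon=c/n$. Call a pair $(x,y)$ resonant if $x\ne y$ and $|v_x-v_y|<\varepsilon$. Join two resonant pairs if their $\ell^1$ distance in the $2d$-dimensional lattice of pairs is at most 2.

*Resonant clusters are small.* Suppose a cluster involves at least $n$ sites. By adding one pair at a time we find a connected subset that involves $n$ or $n+1$ sites. Its first entries form a set connected by steps of length at most 2, and so do its second entries. There are at most $L^{2d}C^n$ choices for these two sets.

Each site in their union is resonant with another such site. The union therefore carries a forest of $j=\lceil n/2\rceil$ resonances. There are at most $\binom{(n+1)^2}{j}\le(Cn)^j$ such forests. Integrating out leaves shows that each occurs with probability at most $(C\varepsilon)^j$. The total probability is at most $L^{2d}(Cn\varepsilon)^j\le L^{2d}e^{-n}$. So with high probability every cluster involves fewer than $n$ sites.

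*A matrix on a small cluster cannot commute with $H_0$.* Suppose that $Y_{xy}$ vanishes unless $x_1$ lies in an interval of $2n$ sites. Then

$$
\|Y\|_2\le4n^2\|[H_0,Y]\|_2. \tag{13}
$$

To see this, Fourier transform in the other $2d-1$ coordinates. Up to sign, the commutator becomes $\phi_{j+1}+\phi_{j-1}-\mu\phi_j$ with $\mu$ real.

For $|\mu|\le2$ we recover $\phi$ by solving this recursion from one end. The solution is a convolution with Chebyshev polynomials of the second kind, the $j$th of which is at most $j+1$ in modulus. The kernel has $\ell^1$ norm at most $(2n)^2$. For $|\mu|>2$ we reduce to $\mu=\pm2$ using $|2\cos k-\mu|\ge|2\cos k-2\operatorname{sgn}\mu|$.

*Conclusion.* Split $Z=Z'+Z''$, where $Z'$ contains the resonant entries. Since $Z$ has zero diagonal, $\|Z''\|_2\le\varepsilon^{-1}\|[V,Z]\|_2$. Different clusters contribute to $[H_0,Z']$ on disjoint sets of pairs, so (13) applies to $Z'$ as a whole. Using $\|[H_0,Z'']\|_2\le4d\|Z''\|_2$ we obtain

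$$
\|Z\|_2\le C\Lambda^3\big(\|[H_0,Z]\|_2+\|[V,Z]\|_2\big). \tag{14}
$$

Now $2H_0=H-\Gamma H\Gamma$ and $2\lambda V=H+\Gamma H\Gamma$. Moreover,

$$
\|[\Gamma H\Gamma,Z]\|_2\le\|[H,Z]\|_2+2\|H\|\,\|[\Gamma,Z]\|_2 ,
$$

and $\|H\|\le C\Lambda$ with high probability. Equations (10), (11) and (14) give $\mathcal N(2t)\le C\Lambda^6(\ell^{d-1}+\Lambda^2\Delta N^2)$, which implies (12). ∎

### C. CDW state at weak disorder

The preceding proof loses a factor $\lambda^2$, which is too much on the time scales where diffusion is known. The next result removes this loss.

**Theorem 3.** *Let $d=2$, let $\lambda$ be sufficiently small, and let $\lambda^{-2}\le L\le\exp(\lambda^{-1/11})$. With high probability, simultaneously for all $t$, the CDW state satisfies*

$$
S_{\rm ent}(t)\ge c\Lambda^{-20}\mathcal N(2t)-C\lambda^{-2}\ell. \tag{15}
$$

*The constants do not depend on $\lambda$.*

By (5), (10) and (11), this follows from a spectral gap estimate of the kind that defines a quantum expander [14].

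**Proposition 4.** *Under the same assumptions, with high probability every matrix $Z=-Z^T$ satisfies*

$$
\|Z\|_2\le C\Lambda^{10}\delta,\qquad\delta=\|[\Gamma,Z]\|_2+\max_{|s|\le\lambda^{-2}}\|[U_s,Z]\|_2. \tag{16}
$$

The event in this proposition is the same for all $Z$. We may therefore apply it to the matrix (10), which depends on the disorder. Perturbation theory enters only for times shorter than $\lambda^{-2}$, while $t$ is arbitrary.

*Proof.* We use two time scales $h\ll T\ll\lambda^{-2}$, defined by

$$
T=\theta\lambda^{-2},\qquad h=T/m,\qquad m=C_1\Lambda^6,\qquad\theta=c_1\Lambda^{-14}. \tag{17}
$$

The large constant $C_1$ is fixed first and the small constant $c_1$ last. The assumptions give $\Lambda\ll h\ll T\ll L$ as $\lambda\to0$. Once $\lambda$ is small, the constants in Steps 1 to 3 do not depend on $C_1$ or $c_1$. Fourier transforms are $\hat f(E)=\int f(r)e^{iEr}dr$.

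**Free propagator.** Let $u(x,r)=\langle x|e^{-iH_0r}|0\rangle$. On $\mathbb Z^2$ this is $J_{x_1}(2r)J_{x_2}(2r)$ up to a phase, and on the torus it is the sum over images. We use the standard bounds $|J_j(2r)|\le C(1+|r|)^{-1/2}$ for $|j|\le|r|$, and $|J_j(2r)|\le|r|^{|j|}/|j|!$ for all $j$. They give

$$
|u(x,r)|\le\frac{C}{1+|r|}\quad(|x|\le|r|\le4T),\qquad\sum_{|x|>10h}|u(x,r)|^2\le Ce^{-h}\quad(|r|\le h). \tag{18}
$$

The normalized eigenvalue distribution $\varrho$ of $H_0$ gives weight at least $c/h$ to $[E-1/h,E+1/h]$ for every $E\in[-4,4]$. This holds because the density of states on $\mathbb Z^2$ is at least $1/4\pi$ throughout the band, and $L\gg h$.

Put $|z_\sigma\rangle=e^{iH_0\sigma}|z\rangle$, $p_z(\sigma)=|z_\sigma\rangle\langle z_\sigma|$ and $V(\sigma)=\sum_zv_zp_z(\sigma)$. Then

$$
\sum_zp_z(\sigma)p_z(\sigma')=u(0,\sigma-\sigma')\,e^{iH_0(\sigma-\sigma')}. \tag{19}
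$$

**Matrix concentration.** For deterministic matrices $Y_z$ and $M_{zw}$ of size at most $L^4$, with high probability

$$
\Big\|\sum_zv_zY_z\Big\|\le C\Lambda\max\Big\{\Big\|\sum_z Y_zY_z^\dagger\Big\|,\Big\|\sum_z Y_z^\dagger Y_z\Big\|\Big\}^{1/2}, \tag{20}
$$

$$
\Big\|\sum_{z,w}(v_zv_w-\delta_{zw})M_{zw}\Big\|\le C\Lambda^2\max\Big\{\Big\|\sum_{z,w} M_{zw}M_{zw}^\dagger\Big\|^{1/2},\Big\|\sum_{z,w} M_{zw}^\dagger M_{zw}\Big\|^{1/2},\|(M_{zw})\|,\|(M_{wz})\|\Big\}. \tag{21}
$$

The last two entries are block matrices with row index $z$ and column index $w$.

These are the noncommutative Khintchine inequality [15] and its iterate [16]. To obtain the stated forms, take moments of order $p\propto\Lambda$ and use Markov's inequality. Random signs cost a factor $\sqrt p$. Symmetrizing and bounding $\max_z|v_z|$ costs another $\sqrt p$. For (21), decouple the terms $z\ne w$ [17] and apply the moment bound twice. The terms $z=w$ are linear in $v_z^2-1$. They cost $p^{3/2}$ and are controlled by the first two norms.

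**Step 1. $Z$ nearly commutes with the integrated potential.** The propagator estimate in this step follows the method of Black, Drogin and Hernández [10,18].

Let $B[a,b]=\int_a^bV(\sigma)d\sigma$ and $\gamma=C\lambda\Lambda^{3/2}$. By (18)–(20), with high probability $\lambda\|V\|\le\gamma$ and

$$
\lambda\|B[a,b]\|\le\gamma\sqrt{b-a}\qquad(-T\le a<b\le T).
$$

Integer endpoints are covered by a union bound, and fractional parts by the bound on $\|V\|$.

Let $\Omega_\pm(b,a)=e^{iH_0b}e^{-i(H_0\pm\lambda V)(b-a)}e^{-iH_0a}$. Let $e(s)$ be the supremum of $\|\Omega_\pm(b,a)-1\pm i\lambda B[a,b]\|$ over subintervals of $[-T,T]$ of length $s$. Duhamel's formula gives $e(s)\le\gamma^2s$ for $s\le1$. Splitting an interval in half gives

$$
e(2s)\le2e(s)+\big(\gamma\sqrt s+e(s)\big)^2 .
$$

As long as $e(s)\le\gamma\sqrt s$, each doubling increases $e(s)/s$ by at most $2\gamma^2$. Since $\gamma\sqrt T\Lambda\ll1$, induction yields $e(s)\le C\gamma^2s\Lambda\le\gamma\sqrt s$ for $s\le T$.

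Conjugation by $\Gamma$ turns $H$ into $-(H_0-\lambda V)$. For $|s|\le T$ we therefore have, in operator norm,

$$
(\Gamma U_s)^2=\Omega_-(s,0)^\dagger\,\Omega_+(s,0)=1-2i\lambda B[0,s]+O(\theta\Lambda^4).
$$

The commutator of the left side with $Z$ has Hilbert–Schmidt norm at most $2\delta$. It follows that

$$
\lambda\|[B[0,s],Z]\|_2\le\delta+C\theta\Lambda^4\|Z\|_2. \tag{22}
$$

Write $Z(s)=e^{iH_0s}Ze^{-iH_0s}$. From $e^{-iH_0s}=U_s\Omega_+(s,0)^\dagger$ we also obtain

$$
\omega:=\max_{|s|\le T}\|Z(s)-Z\|_2\le\delta+C\sqrt\theta\,\Lambda^{3/2}\|Z\|_2. \tag{23}
$$

**Step 2. A quadratic form and its mean.** Define

$$
g(\sigma)=(1-|\sigma|/T)_+,\qquad\Phi(r)=(1-|r|/h)_+,\qquad B_r=\int_r^{r+h}g(\sigma)V(\sigma)d\sigma=\sum_zv_zB_{rz}.
$$

Both $g$ and $\Phi$ have nonnegative Fourier transforms. Consider

$$
\mathcal Q=\frac1h\int\|[B_r,Z]\|_2^2\,dr=\operatorname{tr}(Z^\dagger MZ)+\operatorname{tr}(ZMZ^\dagger)-2\operatorname{tr}\big(Z^\dagger\mathcal M(Z)\big), \tag{24}
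$$

where $M=h^{-1}\int B_r^2\,dr$ and $\mathcal M(Y)=h^{-1}\int B_rYB_r\,dr$. Integration over $r$ produces the weight $g(\sigma)g(\sigma')\Phi(\sigma-\sigma')$.

By (19), $\overline M=\int\hat\Psi(H_0-E)\,d\varrho(E)$ with $\Psi=\Phi\cdot(g*g)$. As a product of positive definite functions, $\Psi$ has $\hat\Psi\ge0$. It is nonnegative and supported in $[-h,h]$, so $\hat\Psi(E)\ge\cos(1)\int\Psi\ge chT$ for $|E|\le1/h$. The lower bound on $\varrho$ now gives

$$
\overline M\ge c_0T. \tag{25}
$$

Next we bound the deterministic map $\overline{\mathcal M}$ on antisymmetric matrices. Define

$$
a_z^Y(s,r)=\langle z_{s+r/2}|Y|z_{s-r/2}\rangle,\qquad \mathcal G(Y)=\sum_z\int_{-T}^Tds\int_{-h}^hdr\,|a_z^Y(s,r)|^2 .
$$

Then $\operatorname{tr}(Z^\dagger\overline{\mathcal M}(Z))\le\mathcal G(Z)$. The Schur test for the Gram kernel $u(0,\sigma-\sigma')$ gives $\|\int_{-2T}^{2T}p_z(\sigma)d\sigma\|\le C\Lambda$. Hence $\mathcal G(Y)\le C\Lambda T\|Y\|_2^2$ for every $Y$.

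Let $Z_0=(2T)^{-1}\int_{-T}^TZ(s)ds$. This matrix is antisymmetric and satisfies $\|Z-Z_0\|_2\le\omega$. The vector $z_{r/2}$ is the complex conjugate of $z_{-r/2}$, so antisymmetry forces $a_z^{Z_0}(0,r)=0$. Furthermore,

$$
\partial_sa_z^{Z_0}=-a_z^{Y},\qquad Y=\frac{Z(T)-Z(-T)}{2T},\qquad\|Y\|_2\le\frac\omega T .
$$

Integrating from $s=0$ gives $\mathcal G(Z_0)\le T^2\mathcal G(Y)$. Since $\mathcal G(Z)\le2\mathcal G(Z_0)+2\mathcal G(Z-Z_0)$, we find

$$
\operatorname{tr}\big(Z^\dagger\overline{\mathcal M}(Z)\big)\le C\Lambda T\omega^2. \tag{26}
$$

**Step 3. Fluctuations.** We regard $\mathcal M$ as an operator on Hilbert–Schmidt space and show that, with high probability,

$$
\|M-\overline M\|+\|\mathcal M-\overline{\mathcal M}\|\le C\Lambda^3\sqrt{hT}=C\Lambda^3T/\sqrt m. \tag{27}
$$

The two operators are quadratic in $v$, with coefficients

$$
M_{zw}=\frac1h\int B_{rz}B_{rw}\,dr,\qquad\mathcal M_{zw}=\frac1h\int B_{rz}\otimes B_{rw}^T\,dr .
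$$

By (21) it suffices to bound the four norms of each family by $C\Lambda\sqrt{hT}$.

Let $k(r,r')=\|\sum_zB_{rz}B_{r'z}\|$. Equations (18) and (19) give $k\le Ch\Lambda$ and $\int k(r,r')dr'\le Ch^2\Lambda$. The variable $r$ ranges over an interval of length at most $3T$. For both families, the operator Cauchy–Schwarz inequality bounds the squares of the first two norms by

$$
h^{-2}\sup k\iint k(r,r')\,dr\,dr'\le ChT\Lambda^2 .
$$

The block matrix $(M_{zw})$ equals $h^{-1}\int K_rK_r^\dagger dr$, where $K_r$ is the column with entries $B_{rz}$. The Schur test for the kernel $K_r^\dagger K_{r'}$ bounds its norm by $Ch\Lambda$. The same argument, with columns $B_{rz}\otimes1$ and $1\otimes B_{rz}^T$, bounds $(\mathcal M_{zw})$. It also bounds $(\mathcal M_{wz})$, because the tensor factors commute.

The remaining matrix $(M_{wz})$ corresponds to crossed impurity lines. Put

$$
\chi_E(x)=\langle x|\hat\Phi(E-H_0)|0\rangle,\qquad g_E=\hat g(E-H_0)\ge0 .
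$$

Take vectors with $\sum_z\|\phi_z\|^2=\sum_w\|\psi_w\|^2=1$. Fourier inversion of $\Phi(r)u(x,r)$ gives

$$
\sum_{z,w}\langle\phi_z|M_{wz}|\psi_w\rangle=\int\frac{dE}{2\pi}\sum_{z,w}(g_E\phi_z)(w)^*\,\chi_E(w-z)\,(g_E\psi_w)(z).
$$

Let $\chi$ denote multiplication by $\chi_E(w-\cdot)$. We have $\|\chi g_E\psi\|^2\le\|\chi g_E\chi^\dagger\|\langle\psi|g_E|\psi\rangle$. Also $\int g_E^2\,dE/2\pi\le T$ and $\int g_E\,dE/2\pi=1$. Cauchy–Schwarz therefore yields

$$
\|(M_{wz})\|^2\le T\sup_{E,w}\|\chi g_E\chi^\dagger\|\le T\sup_{E,w}\int_{-T}^T\|\chi e^{-iH_0r}\chi^\dagger\|\,dr .
$$

From $0\le\hat\Phi\le h$ and (18) we obtain

$$
|\chi_E(x)|\le\chi_E(0)\le C\Lambda,\qquad\sum_x|\chi_E(x)|^2\le Ch\Lambda,\qquad\sum_{|x|>10h}|\chi_E(x)|^2\le Ch^2e^{-h}.
$$

For $|r|\le20h$ the integrand is at most $C\Lambda^2$. For $20h<|r|\le T$ we bound it by its Hilbert–Schmidt norm. By (18), the sites within distance $10h$ of $w$ contribute at most $Ch\Lambda/|r|$. The other sites contribute less than this, because $h\gg\Lambda$. The integral is thus at most $Ch\Lambda^2$, which proves (27).

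**Step 4. Comparison.** Choose $C_1$ so large that the right side of (27) is at most $c_0T/4$. Equations (24)–(27) give

$$
\mathcal Q\ge c_0T\|Z\|_2^2-C\Lambda T\omega^2 .
$$

On the other hand, the weight defining $B_r$ has total variation at most 2. Integration by parts and (22) give

$$
\mathcal Q\le Cm\lambda^{-2}\big(\delta^2+\theta^2\Lambda^8\|Z\|_2^2\big).
$$

We combine these bounds with (23) and divide by $T=\theta\lambda^{-2}$:

$$
c_0\|Z\|_2^2\le C\Big(\Lambda+\frac m\theta\Big)\delta^2+C\theta\big(\Lambda^4+m\Lambda^8\big)\|Z\|_2^2 .
$$

For small $c_1$ the last term can be absorbed on the left. Since $m/\theta=C\Lambda^{20}$, this proves (16). ∎

Theorems 2 and 3 can be averaged over the disorder, because $\mathcal N\le L^d$ and the exceptional probability is at most $L^{-d}$. With (4) and (6), this gives the corresponding cases of (1).

### D. Weak localization regime

We now use one single-particle result, due to Black, Drogin and Hernández [9]. We take it in the form presented in Ref. [10], Sec. 3.5 (Theorem 3.1 and Proposition 3.17).

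Let the potential on $\mathbb Z^2$ be Gaussian. Fix $0<\kappa<1/10$ and $E\in(0,4)$, and put $\eta=\lambda^{2+\kappa}$. There is a constant $c_E>0$ such that $G=(H-E-i\eta)^{-1}$ satisfies

$$
\sum_{|x|>c_E\lambda^{-1}\eta^{-1/2}}|G_{x0}|^2\ge c_E\,\eta^{-1} \tag{28}
$$

with probability tending to one as $\lambda\to0$. In other words, a finite fraction of the weight lies beyond the diffusive length $\lambda^{-1}\eta^{-1/2}$.

**Corollary 5.** *Let $d=2$ and let the potential be Gaussian. Fix $0<\kappa<1/10$ and $K>3$. For small $\lambda$, for $t=\lambda^{-2-\kappa}$ and for $\lambda^{-3}\le L\le\lambda^{-K}$, the CDW state satisfies*

$$
\frac1t\int_0^t\frac{\overline S_{\rm ent}(s)}{\ell}\,ds\ge c\,\frac{\lambda^{-1}\sqrt t}{|\ln\lambda|^{20}}, \tag{29}
$$

*where $c$ depends on $\kappa$ and $K$. For random Fock states with fixed $0<\nu<1$, the bound holds without the logarithm.*

*Proof.* Put $\eta=1/t$. On $\mathbb Z^2$, Plancherel's theorem and (28) give

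$$
2\eta\int_0^\infty e^{-2\eta s}R_1(s)\,ds=\frac\eta\pi\int dE\sum_x|x|\,\overline{|G_{x0}|^2}\ge c\lambda^{-1}\sqrt t .
$$

By Fatou's lemma, no uniformity of $c_E$ in $E$ is needed.

The same bound holds on the torus. For $s\le\lambda^{-5/2}$, an expansion in the hopping shows that the two displacement distributions differ by $O(e^{-cL})$. Later times have exponentially small weight, and $R_1(s)\le Cs$.

Let $\mathcal A=t^{-1}\int_0^t\overline{\mathcal N}(2s)ds$. Averaging $\mathcal N(s)\le2\mathcal N(s')+2\mathcal N(s-s')$ over $s'\in[0,2t]$ gives $\overline{\mathcal N}(s)\le6\mathcal A$ for $s\le2t$. Subadditivity extends this to $\overline{\mathcal N}(s)\le6\mathcal A\lceil s/2t\rceil^2$ for all $s>0$. With (4) we conclude that $\mathcal A\ge c\,\ell\lambda^{-1}\sqrt t$.

Now apply Theorem 3. Its additive term is negligible, since $\lambda^{-1}\sqrt t=\lambda^{-2-\kappa/2}$. For random Fock states apply (7) instead. ∎

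This rules out logarithmic growth throughout the weak localization regime. Choose $0<\kappa'<\kappa/2$. Equation (6) and the ballistic bound $R_2(s)\le Cs$ show that $\overline S_{\rm ent}/\ell\le C\lambda^{-2-\kappa'}$ up to time $\lambda^{-2-\kappa'}$. By (29), it reaches $c\lambda^{-2-\kappa/2}|\ln\lambda|^{-20}$ at some later time before $\lambda^{-2-\kappa}$.

Both times lie inside the regime $\tau\ll t\ll\tau e^{c/\lambda^2}$, and between them the entropy grows by a power of $1/\lambda$. A law $a+b\ln(t/\tau)$ with $a,b\ge0$ allows only a factor $\kappa/\kappa'$, however $a$ and $b$ depend on $\lambda$.

The exponent $1/2$ in (29) is the one that appears in the perturbative scaling form of Ref. [2] before its expansion about the inflection point. The data behind that fit have $D=10$, or $\lambda\approx2.9$. They lie outside the weak disorder limit and do not conflict with our result.

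## III. Fermions with bond disorder

Now let $H$ consist of independent, identically distributed real nearest-neighbor hoppings, with no potential. This includes the binary bond model of Ref. [2]. Since $\Gamma H\Gamma=-H$, the CDW state can be treated by an elementary identity, and the gap estimates above are not needed.

**Theorem 6.** *Let $\mathcal T_j$ be the eigenvalues of $\Pi U_{2t}^\dagger(1-\Pi)U_{2t}\Pi$ on $A$. In every sample and for all $t$, the CDW state satisfies*

$$
S_{\rm ent}(t)=\sum_jf\Big(\frac{1-\sqrt{1-\mathcal T_j}}2\Big),\qquad\Delta N^2=\frac14\,\mathcal N(2t). \tag{30}
$$

*Consequently, for every $\beta\ge0$,*

$$
\ln2\;\mathcal N(2t)\le S_{\rm ent}(t)\le\tfrac\beta2\,\mathcal N(2t)+\ell^de^{-\beta}. \tag{31}
$$

*Proof.* The symmetry gives $U_tPU_t^\dagger=(1+U_{2t}\Gamma)/2$. The matrix $\Pi U_{2t}\Gamma\Pi$ is Hermitian, and its square on $A$ has eigenvalues $1-\mathcal T_j$. Each eigenvalue of the correlation matrix is thus $(1\pm\sqrt{1-\mathcal T_j})/2$.

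This proves (30), because $f(\zeta)=f(1-\zeta)$ and $\sum_j\mathcal T_j=\mathcal N(2t)$. The bounds (31) follow from (9) and $1-\sqrt{1-\mathcal T}\le\mathcal T$. ∎

Together with (4) and (6), this gives criteria that hold for any bond distribution:

- A volume law $\overline S_{\rm ent}(t)\ge cL^d$ holds if and only if $R_1(2t)\ge c'L$ for some $c'>0$. For the forward direction, take $\beta$ large and fixed in (31).
- An area law that is uniform in time requires bounded $R_1$, and it follows from bounded $R_2$.

A true volume law above the percolation threshold therefore requires a particle to travel a finite fraction of the system size.

## IV. Summary and conclusions

We have proved two-sided bounds that tie the entanglement of disordered free fermions to the displacement of one particle. They hold at all times. In particular, the running maxima of $\overline S_{\rm ent}/\ell^{d-1}$ and $R_1$ agree up to powers of $\ln L$ and the additive terms in (1). For weak Gaussian disorder in two dimensions, the bounds yield at least diffusive entanglement growth in a window beyond the scattering time. This excludes a logarithmic law for the weak localization regime.

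The results have three limitations:

- The Gaussian law, the time average and the range $\kappa<1/10$ in Corollary 5 come from the single-particle estimate (28). Theorem 3 itself covers box and binary disorder and all times, so better transport estimates carry over directly.
- We have not proved a matching upper bound of order $\lambda^{-1}\sqrt t$. By (6), it would follow from a diffusive upper bound on the mean square displacement.
- The powers of $\ln L$ are not optimized. They are too large to resolve the weak localization correction to the diffusion constant.

For interacting systems, the results suggest measuring entanglement and transport together. In the free models treated here, the entropy cannot grow while $R_2$ stays bounded. Unbounded entanglement growth with frozen transport therefore remains a signature of interactions in two dimensions.
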